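\documentclass[12pt]{article}

\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{restated}{Theorem \ref{least}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rs}{\mathord{\upharpoonright}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{Compact Hausdorff topologies on all sets\\ without the axiom of choice}
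\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Murray Bell's principle (C): for every family of non-empty sets there is a function which assigns a compact Hausdorff topology to each member. It follows from the axiom of choice, and together with the Boolean prime ideal theorem it implies the axiom of choice.

We prove that in ZF the principle (C) alone does not imply the axiom of choice, nor even countable choice for sets of reals. In our model one formula with one parameter defines a compact Hausdorff topology on every set, and there is an infinite Dedekind-finite set of reals. Every set in the model can be linearly ordered, and every ultrafilter is principal.
\end{abstract}

\tableofcontents

\section{Introduction}

Several well-known choice principles assert that every set can be equipped with a structure of a given kind. With well-orders we get the axiom of choice (AC), and the same happens with group operations on non-empty sets, see \cite{HK}. With linear orders we get a strictly weaker principle, see \cite{HL}. With compact Hausdorff topologies we get a theorem of ZF: given $x_0\in X$, call a subset of $X$ open if it is cofinite or omits $x_0$. We will refer to this as the \emph{one-point topology} at $x_0$. It depends on the chosen point, so it gives no way of treating many sets at once. That is the content of the following principle, due to M.~Bell:
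\begin{itemize}
\item[(C)] For every family of non-empty sets there is a function which assigns to each member a compact Hausdorff topology on it.
\end{itemize}

Bell's problem concerns the strength of (C). In \cite[Problem 13.1]{Miller} it is stated as the question whether ZF proves (C), along with the observation that AC is equivalent to the conjunction of (C) and Tychonoff's theorem for compact Hausdorff spaces. That theorem is equivalent to the Boolean prime ideal theorem (BPI), see \cite[Form 14J]{HR}, and BPI does not imply AC by \cite{HL}. So (C) is not provable in ZF, and the remaining question is whether (C) alone implies AC. To our knowledge this is the form in which the problem has been considered since (among others by Howard and Tachtsis), and it has remained open. The purpose of this paper is to answer it in the negative: if ZF is consistent, then so is ZF + (C) + ``there is an infinite Dedekind-finite set of reals''.

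In a model of (C) without choice we need definable compact topologies on sets which have no definable point. A sufficiently generic circular order gives such a topology, since the model sees no cuts in it except those at its points. There are two difficulties. First, a set may be the union of infinitely many unrelated circles, and these have to accumulate somewhere. We deal with this by making every circle the remainder of a compactification of $\omega$. Second, whatever structure we add defines new sets, which need topologies of their own. For this reason the structure is built in $\omega$ layers, each of which puts circular orders on the types determined by the previous ones.

Compactness is always meant in the sense of open covers, and the empty space counts as compact Hausdorff. A \emph{tuple} is a finite injective sequence. We write $uy$ for concatenation, and in unions and inclusions we identify a tuple with its range. For forcing and ordinal definability we refer to \cite{Jech}.

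In Section 2 we prove in ZF that a compact circle with a ``sequence of virtual points'' can absorb any sequence of compact Hausdorff spaces (Theorem \ref{glue}). In Section 3 we introduce layered structures and amalgamate them. In Section 4 we add a generic layered structure $\fA$. We show that in $L(\fA)$ its circles are compact (Theorem \ref{compact}) and that every set has a least support (Theorem \ref{least}). In Section 5 we conclude that $L(\fA)$ satisfies a global form of (C) (Theorem \ref{main}), and we determine the status of some other choice principles in it (Theorem \ref{other}).

Several ingredients have classical predecessors. Continuity and least supports are used here as in the analysis of Cohen's model by Halpern and L\'evy \cite{HL}. The fact that a dense order can be complete because of finite supports goes back to L\"auchli \cite{Lauchli}, see also \cite{Brunner}. Our conditions promise that a finite set behaves well from some stage on, which is the device of Hechler's forcing \cite{Hechler}. A model without non-principal ultrafilters was first given by Blass \cite{Blass}. Finally, Herrlich and Keremedis \cite{HeKe} studied a related principle and proved that it is equivalent to AC: every compact completely regular topology extends to a compact Tychonoff topology.

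\section{Circles with virtual points}

In this section we work in ZF.

\begin{definition}
A strict linear order $<$ \emph{induces} the ternary relation which holds for $(a,b,c)$ iff $a<b<c$ or $b<c<a$ or $c<a<b$. A \emph{circular order} on a set $K$ is a ternary relation $\gamma$ whose restriction to each finite subset is induced by a linear order. For distinct $z,z'\in K$ the \emph{arc} $(z,z')$ is the set $\{y:\gamma(z,y,z')\}$. A \emph{circle} is a circularly ordered set with at least two points, in which every arc is non-empty.
\end{definition}

The arcs of a circle $K$ form a base of a Hausdorff topology. Let $F\subseteq K$ be finite, with at least two elements. The \emph{gaps} of $F$ are the arcs which have their endpoints in $F$ and are disjoint from $F$. They partition $K\setminus F$, and an arc with endpoints in $F$ contains every gap that it meets.

On a finite set two linear orders induce the same circular order iff they are rotations of each other, that is, they have the form $BB'$ and $B'B$ for two blocks $B,B'$. In particular a linear order is determined by the induced circular order and its first element. We say that two orders on $Z$ (both linear or both circular) \emph{differ by moving $y$} if they agree on $Z\setminus\{y\}$.

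\begin{lemma}
\label{orders}
Let $Z$ be finite and $Z_0,Z_1\subseteq Z$.
\begin{itemize}
\item[i)] Let $\gamma$ be a circular order on $Z$. A linear order on $Z_0$ which induces $\gamma\rs Z_0$ extends to a linear order on $Z$ which induces $\gamma$.
\item[ii)] Circular orders on $Z_0$ and $Z_1$ which agree on $Z_0\cap Z_1$ have a common extension to a circular order on $Z$.
\end{itemize}
In both cases any two such extensions are joined by a finite sequence of such extensions, in which consecutive terms differ by moving an element of $Z\setminus Z_0$.
\end{lemma}

\begin{proof}
i) Take a linear order inducing $\gamma$ and, if $Z_0\neq\emptyset$, rotate it so that it starts with the least element of $Z_0$. If $BB'$ and $B'B$ are two extensions then one of the blocks is disjoint from $Z_0$, as the two orders agree on $Z_0$. Carry that block to the other end, one element at a time.

ii) Choose a linear order on $Z_0\cap Z_1$ which induces the common circular order, and extend it to $Z_0$ and to $Z_1$ by i). Two linear orders which agree on the intersection of their domains have a common extension to $Z$. This proves existence.

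Now take two extensions; we can assume $Z\neq\emptyset$. Pick $z_0$ in $Z_0\cap Z_1$ if possible, otherwise in $Z_0$ if possible, otherwise anywhere. Represent the extensions by linear orders $<$ and $<'$ starting with $z_0$. These agree on $Z_0$. If $z_0\in Z_1$ or $Z_1=\emptyset$, they also agree on $Z_1$. In the remaining case $Z_0\cap Z_1=\emptyset$. Then we repeatedly move the $<$-first element of $Z_1$ to the end of $Z$, until $<$ agrees with $<'$ on $Z_1$. These moves do not change the circular orders on $Z_0$ and $Z_1$.

So we can assume that $<$ and $<'$ agree both on $Z_0$ and on $Z_1$. If they are different, they disagree on two $<$-consecutive elements. These are not both in $Z_0$ and not both in $Z_1$. Exchanging them is therefore an allowed step, and it decreases the number of pairs on which the orders disagree.
\end{proof}

\begin{definition}
A \emph{sequence of virtual points} of a circle $K$ is a sequence $(<_k)_{k<\omega}$ of binary relations on $K$ with the following property. For every finite $F\subseteq K$ and all sufficiently large $k$, the restriction of $<_k$ to $F$ is a linear order which induces the circular order of $F$. For distinct $z,z'\in K$ we write
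\[
\ell(z,z')=\{k<\omega : z'<_k z\}.
\]
\end{definition}

\begin{example}
Cutting a circle at one of its points gives a linear order, so a sequence of actual points yields a sequence of virtual points. In general, how large $k$ must be depends on $F$. So no single relation $<_k$ needs to determine a cut of $K$.
\end{example}

We think of $\ell(z,z')$ as the set of virtual points in the arc $(z,z')$. Indeed, let $F$ be finite with at least two elements. For large $k$ let $J_k$ be the gap of $F$ which runs from the $<_k$-last element of $F$ to the $<_k$-first one. Then
\begin{equation}
\label{gap}
k\in\ell(z,z')\iff J_k\subseteq (z,z')\qquad\text{for distinct }z,z'\in F.
\end{equation}

\begin{theorem}
\label{glue}
Let $K$ be a compact circle with a sequence of virtual points. Let $(X_k)_{k<\omega}$ be a sequence of compact Hausdorff spaces, disjoint from each other and from $K$. Then the open subsets of the spaces $X_k$, together with the sets
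\[
W(z,z',r)=(z,z')\cup\bigcup\{X_k : k\in\ell(z,z'),\ k\geq r\}\qquad (z\neq z',\ r<\omega),
\]
form a base of a compact Hausdorff topology on $K\cup\bigcup_k X_k$.
\end{theorem}

\begin{proof}
These sets form a base: they cover the union, and each $X_k$ is contained in or disjoint from each $W(z,z',r)$. It remains to consider a point $y\in K$ in $W(z,z',r)\cap W(w,w',s)$. Let $(v,v')$ be the gap of $\{z,z',w,w'\}$ which contains $y$. It is contained in both arcs. By \eqref{gap} every large element of $\ell(v,v')$ lies in $\ell(z,z')\cap\ell(w,w')$. So for large $t$ the set $W(v,v',t)$ is contained in the intersection.

The topology is Hausdorff: each $X_k$ is clopen and has its original topology, so we only have to separate distinct points $y,y'\in K$. Take disjoint arcs $(z,z')\ni y$ and $(w,w')\ni y'$. By \eqref{gap} the set $\ell(z,z')\cap\ell(w,w')$ is finite. Hence $W(z,z',r)$ and $W(w,w',r)$ are disjoint for large $r$.

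The topology is compact: let $\cU$ be an open cover. Consider the arcs $(z,z')$ for which some $W(z,z',r)$ is contained in a member of $\cU$. They cover $K$, so finitely many of them do, say $(z_j,z_j')$ for $j<n$. Let $F$ be the set of their endpoints. Every gap of $F$ is non-empty, so it is contained in one of these arcs. By \eqref{gap} the set $\bigcup_{j<n}\ell(z_j,z_j')$ is cofinite. Therefore finitely many members of $\cU$ cover $K$ and all but finitely many $X_k$. The remaining $X_k$ are compact.
\end{proof}

We close the section with a variant of Bell's observation. It shows that a model of (C) without choice must have few ultrafilters.

\begin{proposition}
\label{ultra}
Assume \emph{(C)}. Then every ultrafilter has a well-orderable member. In particular \emph{(C)} and \emph{BPI} imply \emph{AC}.
\end{proposition}

\begin{proof}
Let $\cU$ be an ultrafilter on $Y$, and assign compact Hausdorff topologies to its members. For $Z\in\cU$ let $f(Z)\in Z$ be the unique limit of $\cU\cap\cP(Z)$. Define $y_\alpha=f(Y\setminus\{y_\beta:\beta<\alpha\})$ for as long as the argument is in $\cU$. By Hartogs' theorem this stops at some $\alpha$, and then $\{y_\beta:\beta<\alpha\}\in\cU$.

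If $Y$ is not well-orderable, the complements of its well-orderable subsets form a proper filter. By the above no ultrafilter extends it.
\end{proof}

\section{Layered structures}

We want a structure in which every type of tuples, over any finite set of parameters, is a circle with a sequence of virtual points. The types themselves depend on the circular orders and on the virtual points. To avoid circularity we define the structure layer by layer.

\begin{definition}
\label{layers}
By recursion on $k<\omega$ we define \emph{$k$-structures} on a set $E$. They can be restricted to subsets and transported along bijections. A $0$-structure is just the set $E$.

Let $s$ be a $k$-structure on $E$. The \emph{$k$-type} of a tuple $e$ in $E$ is the restriction of $s$ to $e$, transported to the natural number $|e|$. An \emph{index of height $k$} is a triple $i=(k,u,\tau)$, where $u$ is a (possibly empty) tuple in $E$ and $\tau$ is a $k$-structure on a natural number larger than $|u|$. For $S\subseteq E$ put
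\[
K_i(S)=\{y : uy\text{ is a tuple in }S\text{ whose $k$-type is }\tau\},\qquad K_i=K_i(E).
\]
The non-empty sets $K_i$ are the \emph{cells of height $k$ over $u$}.

A $(k+1)$-structure on $E$ is a $k$-structure together with the following data, its \emph{$k$-th layer}:
\begin{itemize}
\item[(L1)] A function $d_k:E\to 2$.
\item[(L2)] A family $\cH_k$ of finite subsets of $E$ which contains $\emptyset$, is closed under subsets, and includes $\cH_{k-1}$ if $k>0$. Its members are \emph{settled at stage $k$}.
\item[(L3)] For each index $i$ of height $k$, a circular order $\gamma_i$ on $K_i$.
\item[(L4)] For each index $i=(j,u,\tau)$ with $j<k$, a binary relation $<_{i,k}$ on $K_i$. For every $S\in\cH_k$ its restriction to $K_i(S)$ must be a linear order inducing $\gamma_i\rs K_i(S)$. Moreover $y<_{i,k}y'$ can hold only if $u\cup y\cup y'\in\cH_k$.
\end{itemize}
To restrict to $S\subseteq E$ we restrict $d_k$ to $S$, intersect $\cH_k$ with $\cP(S)$, and restrict the relations to the sets $K_i(S)$. An \emph{$\omega$-structure} is an infinite sequence of layers whose first $k$ terms form a $k$-structure for every $k$.
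\end{definition}

\begin{remark}
We only record the indices with $K_i\neq\emptyset$, so types are hereditarily finite sets. The members of a cell over $u$ are non-empty tuples disjoint from $u$. The set $K_i(S)$ is empty unless $u\subseteq S$, it depends only on the restriction to $S$, and $K_i(S)\cap K_i(S')=K_i(S\cap S')$.
\end{remark}

A structure $t$ \emph{extends} $s$ if $s$ is obtained from $t$ by restricting to a subset and keeping an initial segment of the layers. Two structures \emph{agree on $S$} if their restrictions to $S$ coincide in all layers which both of them have.

\begin{definition}
A \emph{condition of length $n$}, where $1\leq n<\omega$, is an $n$-structure $p$ on a finite set $\dom p\subseteq\omega$ such that $\dom p$ is settled at stage $n-1$. The conditions form a poset $\mathbb P$, with $q\leq p$ iff $q$ extends $p$.
\end{definition}

Note that the restriction $p\rs S$ of a condition to a subset of its domain is a condition of the same length.

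\begin{lemma}
\label{addlayer}
Let $s$ be a $k$-structure on a finite set $E$, and let $t$ be a $(k+1)$-structure on $D\subseteq E$ which agrees with $s$ on $D$. Assume that $D$ is settled at stage $k$ in $t$. Then $s$ and $t$ have a common extension to a $(k+1)$-structure on $E$ in which $E$ is settled at stage $k$. The values of $d_k$ on $E\setminus D$ can be prescribed.
\end{lemma}

\begin{proof}
Extend $d_k$ as prescribed and put $\cH_k=\cP(E)$. For $i$ of height $k$, extend the circular order which $t$ puts on $K_i(D)$ to $K_i(E)$. For $i$ of smaller height, $t$ puts a linear order on $K_i(D)$ inducing $\gamma_i\rs K_i(D)$, because $D$ is settled. Extend it to $K_i(E)$ by Lemma \ref{orders}.i).
\end{proof}

Taking $D=\emptyset$ we see that every $k$-structure on a finite subset of $\omega$ extends to a condition of length $k+1$ with the same domain.

\begin{lemma}
\label{amalg}
Let $p$ be a condition of length $n$ with domain $E$. Let $s$ be an $m$-structure on a finite set $F$, where $n\leq m<\omega$, and assume that $p$ and $s$ agree on $E\cap F$. Then they have a common extension to an $m$-structure $t$ on $E\cup F$, in which every settled set is contained in $E$ or in $F$.

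Moreover, fix one index $i$ of height less than $n$, and a circular order on $K_i(E)\cup K_i(F)$ which extends those given by $p$ and $s$. Then $t$ can be chosen so that $\gamma_i$ extends it.
\end{lemma}

\begin{proof}
The set $D=E\cap F$ is settled at stage $n-1$ in $p$. Hence in $s$ it is settled at every stage from $n-1$ on. Applying Lemma \ref{addlayer} $m-n$ times, we can assume that $p$ has length $m$.

We build $t$ layer by layer. Assume that its first $k$ layers are constructed and extend those of $p$ and $s$. For $d_k$, $\cH_k$ and the relations $<_{i,k}$ take the union of the data given by $p$ and $s$. For $i$ of height $k$ we are given circular orders on $K_i(E)$ and $K_i(F)$, and they agree on the intersection $K_i(D)$. Let $\gamma_i$ be a common extension to $K_i(E\cup F)$, which exists by Lemma \ref{orders}.ii). For the distinguished index extend the prescribed order instead.

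Since $p$ and $s$ agree on $D$, the new layer restricts to the given ones on $E$ and on $F$. Every member of $\cH_k$ is settled in $p$ or in $s$, so (L4) is inherited.
\end{proof}

\begin{remark}
It is important that no new set becomes settled in the amalgam. This is why the virtual points put no constraint on the way the two circular orders are interleaved.
\end{remark}

\section{A generic layered structure}

We force with $\mathbb P$ over $L$. Let $G$ be generic. By Lemmas \ref{addlayer} and \ref{amalg} a condition can be extended so that it becomes longer, its domain contains two given numbers, and some $d_k$ separates them. So the union of $G$ is an $\omega$-structure on $\omega$ in which every finite set is eventually settled. A condition belongs to $G$ iff this structure extends it. The reals
\[
a_j=(d_k(j))_{k<\omega}\in 2^\omega\qquad (j<\omega)
\]
are pairwise distinct.

\begin{definition}
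Let $A=\{a_j:j<\omega\}$, and let $\fA$ be the $\omega$-structure on $A$ obtained by transporting the union of $G$ along $j\mapsto a_j$. Our model is $N=L(\fA)$, the least transitive model of ZF which contains $\fA$ and all ordinals.

A finite set $E\subseteq A$ \emph{supports} $x\in N$ if $x$ is definable in $N$ from $\fA$, ordinals and elements of $E$.
\end{definition}

Every element of $L(\fA)$ is definable there from ordinals and finitely many members of the transitive closure of $\{\fA\}$. Each such member has a support, so every $x\in N$ has one. The usual enumeration of ordinal definable sets gives a class function $T$, definable in $N$ from $\fA$, with the following property: for each tuple $e$ in $A$, the values $T(\alpha,e)$ with $\alpha$ an ordinal are exactly the sets supported by $e$.

A permutation $\pi\in L$ of $\omega$ acts on $\mathbb P$ by transport, and hence on names. For the canonical names we have $\pi\dot a_j=\dot a_{\pi(j)}$, and $\pi\dot\fA=\dot\fA$ is forced. For finite $E\subseteq\omega$, a \emph{statement about $E$} is a formula relativized to $L(\dot\fA)$ whose parameters are $\dot\fA$, ordinals and names $\dot a_j$ with $j\in E$.

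\begin{lemma}
\label{restrict}
If $p$ forces a statement about $E\subseteq\dom p$, then so does $p\rs E$.
\end{lemma}

\begin{proof}
Otherwise some $q\leq p\rs E$ forces its negation. After applying to $q$ a permutation which fixes $E$ pointwise, we can assume $\dom q\cap\dom p=E$. Now $q$ is at least as long as $p$, and they agree on $E$. By Lemmas \ref{amalg} and \ref{addlayer} they are compatible, a contradiction.
\end{proof}

For finite $E\subseteq A$, an \emph{$n$-embedding} is an injection $h:E\to A$ which transports the first $n$ layers of $\fA\rs E$ to the first $n$ layers of $\fA\rs h[E]$.

\begin{corollary}
\label{cont}
Let $Y\in N$ be a set of tuples in $A$ which is supported by $E$, and let $y\in Y$. Then for all sufficiently large $n$, every $n$-embedding $h:E\cup y\to A$ which is the identity on $E$ satisfies $hy\in Y$.
\end{corollary}

\begin{proof}
Write $Y=T(\alpha,e)$, where $e$ enumerates $E$. Some $p\in G$ forces the statement ``$y\in T(\alpha,e)$''. By Lemma \ref{restrict} we can assume $\dom p=\{j:a_j\in E\cup y\}$. Let $n$ be at least the length of $p$. Given $h$, choose a permutation $\pi$ moving finitely many numbers, with $h(a_j)=a_{\pi(j)}$ for $j\in\dom p$. The union of $G$ extends $\pi p$, so $\pi p\in G$. This condition forces ``$hy\in T(\alpha,e)$''.
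\end{proof}

From now on cells are cells of $\fA$, and when the index is fixed we write $K(S)$ for $K_i(S)$. We say that $y,z\in K$ have \emph{the same position over $E$} if neither of them is in $K(E)$, and every arc with endpoints in $K(E)$ contains both or neither.

\begin{lemma}
\label{copies}
Let $E\subseteq E'$ and $F$ be finite subsets of $A$, with $E'$ settled at stage $n-1$. Then there is an $n$-embedding $h:E'\to A$ which is the identity on $E$, such that $h[E'\setminus E]\cap F=\emptyset$.

Moreover, let $K$ be a cell of height less than $n$ over a tuple in $E$. Assume that $y\in K(E')$ and $z\in K$ have the same position over $E$, and let $z'\in K\setminus\{z\}$. Then $h$ can be chosen so that $hy\in(z,z')$.
\end{lemma}

\begin{proof}
We argue in $L[G]$ and identify $a_j$ with $j$. Let $p\in G$ be the condition of length $n$ with domain $E'$. Take $q_0\leq p$ in $G$ whose domain contains $F$, and also $z$ and $z'$ for the second part. We show that the conditions which contain a copy $hp$ of the required kind are dense below $q_0$.

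Given $q\leq q_0$, let $h$ be an injection on $E'$ which is the identity on $E$ and sends $E'\setminus E$ outside $\dom q$. Then $hp$ and $q$ agree on $E$, which is the intersection of their domains. By Lemmas \ref{amalg} and \ref{addlayer} some condition extends both.

For the second part note that $y\not\subseteq E$, so $hy\notin K(\dom q)$. Insert $hy$ into the circular order of $K(\dom q)$ immediately after $z$. As $y$ and $z$ have the same position over $E$, the result agrees on $K(E)\cup\{hy\}$ with the circular order given by $hp$. That set is the intersection of the two domains, so by Lemma \ref{orders}.ii) there is a common extension. We prescribe it in Lemma \ref{amalg}. In the resulting condition $hy\in(z,z')$.
\end{proof}

\begin{corollary}
\label{dense}
\leavevmode
\begin{itemize}
\item[i)] If $E$ supports $a\in A$, then $a\in E$.
\item[ii)] Let $K$ be a cell over $u$, and let $I\subseteq K$ be supported by $E\supseteq u$. If some $y\in I$ has the same position over $E$ as $z\in K$, then $I$ meets every arc $(z,z')$.
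\item[iii)] Every cell $K_i$ is a circle, and $(<_{i,k})_{k<\omega}$ is a sequence of virtual points of it. (Here $<_{i,k}$ is empty if $k$ is at most the height of $i$.)
\end{itemize}
\end{corollary}

\begin{proof}
i) If $a\notin E$, then for large $n$ Lemma \ref{copies} gives an $n$-embedding of $E\cup\{a\}$ which fixes $E$ and moves $a$. By Corollary \ref{cont} the set $\{(a)\}$ is not supported by $E$.

ii) Combine Corollary \ref{cont} with the second part of Lemma \ref{copies}, for $E'=E\cup y$ and large $n$.

iii) Let $K_i$ be a cell over $u$ and $y\in K_i$. Lemma \ref{copies} with $E=u$, $E'=u\cup y$, $F=y$ and large $n$ gives a second point of $K_i$. Since $K_i$ is supported by $u$ and $K_i(u)=\emptyset$, part ii) shows that all arcs are non-empty. The last claim follows from (L4), as every finite set is eventually settled.
\end{proof}

\begin{theorem}
\label{compact}
In $N$ every cell is a compact circle.
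\end{theorem}

\begin{proof}
Let $K$ be a cell over $u$, and let $\cU\in N$ be an open cover of it. Fix $z_0\in K$. Let $I\in N$ be the set of those $y\in K\setminus\{z_0\}$ for which $\{z_0\}\cup(z_0,y)\cup\{y\}$ is covered by finitely many members of $\cU$. Take a support $E\supseteq u$ of $I$, so large that $K(E)$ contains $z_0$ and at least one more point. List $K(E)$ in circular order as $z_0,\dots,z_r$, and put $z_{r+1}=z_0$. Its gaps are $J_j=(z_j,z_{j+1})$ for $j\leq r$.

If $I$ meets $J_j$ then $J_j\subseteq I$. Indeed, let $z\in J_j$. By Corollary \ref{dense}.ii) there is $y'\in I\cap(z,z_0)$. Then $z\in(z_0,y')$, and so $z\in I$.

Some member of $\cU$ contains an arc around $z_0$. Hence $I$ meets $J_0$, and $J_0\subseteq I$. Assume $J_{j-1}\subseteq I$, where $1\leq j\leq r$. Some member of $\cU$ contains an arc around $z_j$, and this arc meets both $J_{j-1}$ and $J_j$. Hence $I$ meets $J_j$, and $J_j\subseteq I$. By induction $J_r\subseteq I$. Finally some member of $\cU$ contains $(y,z_0)$ for some $y\in J_r$. As $y\in I$, we get a finite subcover.
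\end{proof}

The last property of $N$ that we need is the existence of least supports. We give an outline here, and the full proof in the Appendix.

\begin{theorem}
\label{least}
If $E$ and $E'$ both support $x\in N$, then so does $E\cap E'$. Hence every $x\in N$ has a least support $\supp(x)$.
\end{theorem}

\begin{proof}[Proof outline.]
The argument has three steps:
\begin{itemize}
\item Over $E\cap E'$ we have two definitions of $x$, one from a tuple $e$ and one from a disjoint tuple $f$. Some condition forces that they give the same value.
\item We consider the ways of placing a copy of this condition next to a given condition $q$. Call two placements adjacent if they agree on everything not involving $f$, or on everything not involving $e$. Using Lemma \ref{orders} we prove that the resulting graph is connected.
\item Along an edge one of the two definitions is unaffected, so the value does not change. It follows that the value depends only on a finite part of the type of $e$ over $E\cap E'$. This gives a definition of $x$ from $E\cap E'$.\qedhere
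\end{itemize}
\end{proof}

\section{Compact topologies on arbitrary sets}

We can now put the pieces together. Least supports allow us to decompose an arbitrary set into cells, and Theorem \ref{glue} allows us to compactify their union. Note that $x\mapsto\supp(x)$ is definable in $N$ from $\fA$. Note also that $A\subseteq 2^\omega$ is ordered lexicographically, so each finite subset of $A$ has an increasing enumeration.

\begin{theorem}
\label{main}
In $N$ there is a class function, definable from $\fA$, which assigns to every set a compact Hausdorff topology on it. In particular \emph{(C)} holds in $N$.
\end{theorem}

\begin{proof}
We work in $N$. Let $X$ be non-empty, and let $u$ be the increasing enumeration of $\supp(X)$. For $x\in X$ let $y_x$ be the increasing enumeration of $\supp(x)\setminus\supp(X)$, and let $\beta_x$ be the least ordinal $\beta$ with $x=T(\beta,uy_x)$. The map $x\mapsto(\beta_x,y_x)$ is injective, and it is definable from $\fA$ and $X$.

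Assume first that some $y_x$ is empty. Among such $x$ take the one with the least $\beta_x$, and use the one-point topology at it.

Assume now that all $y_x$ are non-empty. For an ordinal $\beta$ put
\[
Y_\beta=\{y_x : x\in X,\ \beta_x=\beta\}.
\]
This set is supported by $u$. A tuple $y\in Y_\beta$ lies in exactly one cell of height $n$ over $u$ for each $n$, and these cells decrease with $n$. If $y'$ is in the one of height $n$, then $uy\mapsto uy'$ is an $n$-embedding. So by Corollary \ref{cont} these cells are eventually contained in $Y_\beta$, and $y$ lies in a largest cell over $u$ which is contained in $Y_\beta$. Any two cells over $u$ are disjoint or nested. Therefore the maximal cells over $u$ contained in $Y_\beta$ partition $Y_\beta$.

For a cell $K$ over $u$ let $B_K$ be the set of those $\beta$ for which $K$ is a member of this partition. Then $x\mapsto(\beta_x,y_x)$ is a bijection of $X$ onto the disjoint union of the sets $B_K\times K$.

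The cells over $u$ are indexed by hereditarily finite pairs $(k,\tau)$. Using a fixed definable enumeration of the hereditarily finite sets, list the cells with $B_K\neq\emptyset$ without repetition as $K^0,K^1,\dots$, in the order of their first indices. The list is non-empty and may be finite. Give each of these cells the circular order and the virtual points which belong to its first index. By Theorem \ref{compact} it is a compact Hausdorff space. Give each non-empty set of ordinals the one-point topology at its minimum.

Let $\beta_0=\min B_{K^0}$, and put
\[
X_0=(B_{K^0}\setminus\{\beta_0\})\times K^0,\qquad X_k=B_{K^k}\times K^k\quad(k\geq1),
\]
where $X_k=\emptyset$ if the list has no $k$-th term. These are compact Hausdorff spaces, as ZF proves that the product of two compact spaces is compact. Apply Theorem \ref{glue} to them and to the circle $\{\beta_0\}\times K^0$, then transport the resulting topology to $X$.

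Every step was defined uniformly from $\fA$ and $X$.
\end{proof}

\begin{theorem}
\label{other}
The following hold in $N$:
\begin{enumerate}
\item $A$ is an infinite Dedekind-finite set of reals. Hence countable choice for sets of reals fails.
\item Every set injects into the power set of an ordinal. Hence every set can be linearly ordered.
\item Every ultrafilter on every set is principal.
\end{enumerate}
\end{theorem}

\begin{proof}
1. $A$ is infinite. If $E$ supports a function $\omega\to A$, then it supports each of its values. By Corollary \ref{dense}.i) the range is contained in $E$, so the function is not injective.

2. Send $x$ to $(e,\alpha)$, where $e$ is the increasing enumeration of $\supp(x)$ and $\alpha$ is least with $x=T(\alpha,e)$. This is injective, and such a pair is canonically coded by a set of ordinals.

3. Suppose that $\cU$ is a non-principal ultrafilter on $\omega$, supported by a tuple $u$. Let $K$ be the cell of height $0$ over $u$ which consists of the tuples of length one. Apply Theorem \ref{glue} to $K$ and $X_k=\{k\}$. In the resulting space $\cU$ has a unique limit. It lies in $K$, because the points of $\omega$ are isolated. So $u$ supports an element of $A\setminus u$, contradicting Corollary \ref{dense}.i).

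For the general case we argue as in \cite{Blass}. If there is any non-principal ultrafilter, then by Proposition \ref{ultra} there is one on an ordinal, say $\cU$. It is countably complete, since otherwise it would project to a non-principal ultrafilter on $\omega$. Let $M$ be the class of sets hereditarily supported by $\supp(\cU)$. This is an inner model of ZFC, and $\cU\cap M\in M$. So $M$ has a measurable cardinal, and $0^\#$ exists in $L[G]$. This is impossible in a set-generic extension of $L$.
\end{proof}

\begin{corollary}
If \emph{ZF} is consistent, then \emph{(C)} does not imply \emph{AC} in \emph{ZF}. Even \emph{(C)} together with the ordering principle does not imply countable choice for sets of reals, or the existence of a non-principal ultrafilter.
\end{corollary}

\begin{proof}
By Theorems \ref{main} and \ref{other}.
\end{proof}

\begin{remark}
Like L\"auchli's continua, our circles have only constant continuous functions to $\mathbb R$. Let $f:K\to\mathbb R$ be continuous, where $K$ is a cell over $u$. Let $E\supseteq u$ support $f$, with $|K(E)|\geq2$. Suppose $f(y)<c<f(z)$, with $c$ rational and $y,z$ in the same gap of $K(E)$. By Corollary \ref{dense}.ii) the set $\{f<c\}$ meets every arc $(z,z')$, which contradicts continuity at $z$. So $f$ is constant on each gap, and therefore on $K$. In particular the cells are not completely regular in $N$.
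\end{remark}

\begin{question}
Does \emph{(C)} imply \emph{AC} if the topologies are required to be completely regular? Does \emph{(C)} together with dependent choice imply \emph{AC}?
\end{question}

\section{Appendix: the proof of Theorem \ref{least}}

We start with a statement about finite structures. Let $D,W,X,Y$ be pairwise disjoint finite subsets of $\omega$, and write
\[
U=D\cup W,\qquad R=D\cup X\cup Y,\qquad Z=U\cup R.
\]
Let $p$ be a condition of length $n$ with domain $R$. Let $q$ be a condition of length $m+1$ with domain $U$, where $m\geq n$. Assume that $p$ and $q$ agree on $D$. In particular, in $q$ the set $D$ is settled from stage $n-1$ on. Put
\[
\mathcal S_k=\begin{cases}
\cH_k^q\cup\cH_k^p & \text{if }k<n,\\
\cH_k^q\cup\cP(R) & \text{if }n\leq k<m,\\
\cP(Z) & \text{if }k=m.
\end{cases}
\]
These families increase with $k$. We have $\mathcal S_k\cap\cP(U)=\cH^q_k$ for all $k\leq m$, and $\mathcal S_k\cap\cP(R)=\cH^p_k$ for $k<n$.

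\begin{definition}
For $k\leq m+1$ let $\cG_k$ be the following graph. Its vertices are the $k$-structures on $Z$ which agree with $q$ on $U$, agree with $p$ on $R$, and satisfy $\cH_j=\mathcal S_j$ for all $j<k$. Two vertices are \emph{adjacent} if they agree on $U\cup X$ or they agree on $U\cup Y$.
\end{definition}

The vertices of $\cG_{m+1}$ are conditions, and they extend both $p$ and $q$.

\begin{proposition}
\label{connected}
The graph $\cG_{m+1}$ is connected.
\end{proposition}

\begin{proof}
We prove by induction on $k$ that $\cG_k$ is connected. The graph $\cG_0$ has one vertex. Let $k\leq m$ and $r\in\cG_k$. The extensions of $r$ in $\cG_{k+1}$ correspond to the following choices, which are independent of each other:
\begin{itemize}
\item[a)] The function $d_k$. It is prescribed on $U$, and if $k<n$ also on $R$.
\item[b)] For each index $i$ of height $k$, a circular order on $K_i(Z)$. It is prescribed on $K_i(U)$, and if $k<n$ also on $K_i(R)$.
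\item[c)] For each index $i$ of height less than $k$, the relation $<_{i,k}$.
\begin{itemize}
\item If $k<n$ there is no choice: it is the union of the relations given by $p$ and $q$.
\item If $n\leq k<m$ it is the union of the relation given by $q$ and a linear order on $K_i(R)$. This order must induce $\gamma_i$ there, and it is prescribed on $K_i(D)$.
\item If $k=m$ it is a linear order on $K_i(Z)$ which induces $\gamma_i$, and it is prescribed on $K_i(U)$.
\end{itemize}
\end{itemize}

\emph{The extensions of $r$ form a non-empty connected subgraph.} By Lemma \ref{orders} all choices can be made. By the same lemma we can pass from any extension to any other through extensions, by steps of two kinds. A step of the first kind changes $d_k$ at one point of $X\cup Y$. A step of the second kind changes one order in b) or c), by moving a single $y\notin K_i(U)$. (For the middle case of c) note that $K_i(R)\cap K_i(U)=K_i(D)$.)

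Each step is an edge. This is clear for the first kind. For the second kind let $i=(j,u,\tau)$. Since $y\notin K_i(U)$, the set $u\cup y$ meets $X$ or $Y$. If it meets $X$ then $y\notin K_i(U\cup Y)$, so the step does not change the restriction to $U\cup Y$. The other case is symmetric.

\emph{Adjacent vertices of $\cG_k$ have adjacent extensions.} By symmetry we can assume that $r,r'\in\cG_k$ agree on $U\cup X$. Then for $i$ of height at most $k$ the set $K_i(U\cup X)$ is the same in $r$ and $r'$. If the height is less than $k$, so is its circular order. Take any extension $t\in\cG_{k+1}$ of $r$, and make the choices for $r'$ as follows.
\begin{itemize}
\item[a)] Use the function $d_k$ of $t$.
\item[b)] Extend the circular order which $t$ puts on $K_i(U\cup X)$. If $k<n$, extend at the same time the one which $p$ puts on $K_i(R)$. These two agree on $K_i(D\cup X)$, because $t$ agrees with $p$. So Lemma \ref{orders}.ii) applies.
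\item[c)] If $n\leq k<m$, extend the linear order which $t$ puts on $K_i(D\cup X)$. If $k=m$, extend the one it puts on $K_i(U\cup X)$. Both are possible by Lemma \ref{orders}.i).
\end{itemize}
We obtain an extension $t'\in\cG_{k+1}$ of $r'$ which agrees with $t$ on $U\cup X$.

Now take two vertices of $\cG_{k+1}$. Their first $k$ layers are joined by a path in $\cG_k$. Lift each edge of this path, and join the lifted edges inside the sets of extensions of its vertices.
\end{proof}

\begin{restated}
If $E$ and $E'$ both support $x\in N$, then so does $E\cap E'$.
\end{restated}

\begin{proof}
For a tuple $e$ in $\omega$ write $a_e$ for the corresponding tuple in $A$. Choose tuples $d,e_0,f_0$ in $\omega$ such that $a_d$, $a_{e_0}$, $a_{f_0}$ enumerate $E\cap E'$, $E\setminus E'$, $E'\setminus E$ respectively. Let $D$ be the range of $d$. There are ordinals $\alpha,\beta$ with
\[
x=T(\alpha,a_da_{e_0})=T(\beta,a_da_{f_0}).
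\]
In the forcing language we abbreviate $T(\alpha,\dot a_d\dot a_e)$ as $\sigma(e)$, and $T(\beta,\dot a_d\dot a_f)$ as $\rho(f)$. By Lemma \ref{restrict} some $p_0\in G$ with domain $D\cup e_0\cup f_0$ forces $\sigma(e_0)=\rho(f_0)$. Let $n$ be its length.

Suppose that $e,f$ have the same lengths as $e_0,f_0$, and $def$ is a tuple. We write $p[e,f]$ for the transport of $p_0$ along $de_0f_0\mapsto def$. Then
\begin{equation}
\label{same}
p[e,f]\Vdash\sigma(e)=\rho(f).
\end{equation}
The restriction of $p[e,f]$ to $D\cup e$ does not depend on $f$, and we denote it by $p[e]$. Similarly, its restriction to $D\cup f$ does not depend on $e$.

We will prove that
\begin{equation}
\label{claim}
p[e_1]\in G\quad\Longrightarrow\quad T(\alpha,a_da_{e_1})=x.
\end{equation}
This suffices. It says that $x$ is the common value of $T(\alpha,a_db)$ for all tuples $a_db$ with the same $n$-type as $a_da_{e_0}$. That type is hereditarily finite, so $E\cap E'$ supports $x$.

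Assume $p[e_1]\in G$. Take $q\in G$ of length $m+1$, where $m\geq n$, whose domain $U$ contains $D\cup e_0\cup e_1$. Then $q$ extends $p[e_0]$ and $p[e_1]$. Choose tuples $e,f$ of the appropriate lengths, disjoint from $U$ and from each other. Let $X,Y$ be their ranges, and put $W=U\setminus D$ and $p=p[e,f]$. Then $p$ and $q$ agree on $D$, so we are in the setting of Proposition \ref{connected}. For $j\in\{0,1\}$ call a vertex of $\cG_{m+1}$ \emph{$j$-good} if it forces $\sigma(e)=\sigma(e_j)$.

\emph{A vertex adjacent to a $j$-good vertex is $j$-good.} Let $r$ be $j$-good. If $r'$ agrees with $r$ on $U\cup X$, then $r'$ is $j$-good by Lemma \ref{restrict}. Suppose that $r'$ agrees with $r$ on $U\cup Y$. Both conditions extend $p$, so by \eqref{same} both force $\sigma(e)=\rho(f)$. Hence $r$ forces $\rho(f)=\sigma(e_j)$, which is a statement about $U\cup Y$. By Lemma \ref{restrict} it is also forced by $r'$. So $r'$ is $j$-good.

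\emph{There is a $j$-good vertex.} Take a tuple $f'$ of the same length as $f$, disjoint from $Z$. Start with the first $m$ layers of $q$, and use Lemma \ref{amalg} to amalgamate successively with
\[
p[e_j,f'],\qquad p[e,f'],\qquad p[e,f].
\]
The three overlaps are $D\cup e_j$, $D\cup f'$ and $D\cup e$, and on each of them the two structures in question agree. We get an $m$-structure $s$ on $Z\cup f'$. Each of its settled sets is contained in one of
\[
U,\qquad D\cup e_j\cup f',\qquad D\cup e\cup f',\qquad R.
\]
By Lemma \ref{addlayer} there is a condition $s^+$ of length $m+1$ on $Z\cup f'$ which extends $s$ and $q$. By \eqref{same} it forces $\sigma(e_j)=\rho(f')=\sigma(e)$. By Lemma \ref{restrict} the condition $r=s^+\rs Z$ forces $\sigma(e_j)=\sigma(e)$.

It remains to see that $r$ is a vertex of $\cG_{m+1}$. It extends $p$ and $q$, and $Z$ is settled at stage $m$. At a stage $k<m$ every settled subset of $Z$ is contained in $U$ or in $R$, because it is disjoint from $f'$. The settled subsets of $U$ are those of $q$. The settled subsets of $R$ are those of $p$ if $k<n$, and all subsets of $R$ otherwise. So $\cH_k^r=\mathcal S_k$, as required.

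By Proposition \ref{connected} every vertex of $\cG_{m+1}$ is both $0$-good and $1$-good. So some extension of $q$ of length $m+1$ forces $\sigma(e_0)=\sigma(e_1)$. This is a statement about $U$, hence by Lemma \ref{restrict} it is forced by $q$. Since $q\in G$, this proves \eqref{claim}.
\end{proof}

\end{document}
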